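\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\sel}{\mathrm{sel}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\red}{\rightarrow^{*}}
\newcommand{\conv}{\leftrightarrow^{*}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\oi}{{\bar\imath}}
\newcommand{\FORK}{\mathrm{FORK}}

\title{Confluence of disjoint unions of conditional rewrite systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
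We decide whether Toyama's theorem holds for the three standard forms of
conditional rewriting. With join or semi-equational conditions, confluence is
preserved by disjoint unions even when righthand sides contain extra
variables, a case left open by Middeldorp in 1993. With oriented conditions it
is not, already for finite terminating systems without extra variables. We
characterize this failure from both sides. A deterministic oriented system
stays confluent beside every confluent unconditional system iff it does so
beside the two rules of a \emph{Mal'cev operation}, and this property is
modular. A confluent unconditional system preserves the confluence of all
non-collapsing conditional systems iff it has no \emph{Taylor term}.
\end{abstract}

\section{Introduction}
\label{s:intro}

Confluence of unconditional systems is modular: by Toyama's theorem, the union
of two confluent systems over disjoint signatures is confluent~\cite{Toy87}.
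The theorem needs neither termination nor linearity. It has been reproved and
extended many times~\cite{KMTV94,JT08,vO08,FMZO15}, and the proof of Jouannaud
and Toyama tolerates extra variables in righthand sides~\cite{JT08}.

For conditional rules, the reference result is Middeldorp's~\cite{Mid93}, see
also~\cite{Ohl02}. Confluence is modular when conditions are read as
joinability or as convertibility, provided every variable of a righthand side
occurs in its lefthand side. Two cases escape this result. The first is that
of extra variables in righthand sides, as in
\[
\mathit{fib}(s(x))\to\langle z,\,y+z\rangle\;\Leftarrow\;
\mathit{fib}(x)=\langle y,z\rangle ,
\]
which Middeldorp raised as a problem in the conclusion of his paper. Rules with
such variables can increase the number of signature alternations in a term, on
which the classical proofs do induction. The second is that of oriented
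conditions, read as reachability, which are widely used for modelling programs
and in confluence tools~\cite{SMI95,GLV23}. To our knowledge, neither case has
been decided since. The nearest negative result is Scheffermann's
counterexample for join systems~\cite{Sch02}, which we know from the entry for
Problem~11 in the RTA list of open problems. It concerns uniqueness of normal
forms, not confluence.

We decide both cases. Confluence is modular for join and semi-equational
systems with no restriction on variables, and for oriented systems whose
conditions perform pattern matching (Corollary~\ref{c:middeldorp}). It is not
modular for oriented systems in general (Theorem~\ref{t:fork}). Further, one
fixed system of two rules detects all deterministic systems whose confluence
can be destroyed by an unconditional one (Theorem~\ref{t:malcev}). Finally, the
unconditional systems that can destroy the confluence of a non-collapsing
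system are exactly those with a Taylor term (Theorem~\ref{t:taylor}).

A related approach is the analysis of non-linear rules by Liu, Jouannaud and
Ogawa~\cite{LJO15}, based on the sub-rewriting of~\cite{LDJ14}. There, a rule
fires after an \emph{equalization} phase has made the instances of its repeated
variables identical, and confluence is proved by induction on a rank that
rewriting does not increase. Our arguments resemble this idea in three ways. Equalizing whole
layers gives the positive results. A term that can be equalized in two ways
gives the counterexample. Lastly, an induction on the rank that builds common
ancestors instead of common reducts shows that this counterexample is generic.

Section~\ref{s:terms} fixes the vocabulary. Section~\ref{s:equal} presents the
counterexample and equalization, Section~\ref{s:logical} the systems for which
modularity holds, and Section~\ref{s:oriented} the two characterizations.
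Section~\ref{s:conclusion} concludes.

\section{Terms, conditions, and rewriting}
\label{s:terms}

Signatures are countable, $V$ is a countably infinite set of variables, and
$\cT(\cF,V)$ is the set of finite terms over $\cF$ and $V$. We write $\red$ for
reachability, $\conv$ for convertibility and $\downarrow$ for joinability. If
$s\red t$, then $t$ is a \emph{reduct} of $s$ and $s$ an \emph{ancestor} of
$t$. See~\cite{BN98,Ohl02} for the standard notions.

A \emph{rule} has the form $l\to r\Leftarrow c_1,\dots,c_n$, where $l$ is not a
variable and each condition $c_k$ is \emph{semi-equational} ($u_k\conv v_k$),
\emph{join} ($u_k\downarrow v_k$) or \emph{oriented} ($u_k\red v_k$). Variables
of the rule that do not occur in $l$ are \emph{extra}. They are unrestricted
unless stated otherwise. The rule is \emph{collapsing} if $r$ is a variable. A
\emph{system} is a signature with a set of rules. It is semi-equational, join
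or oriented if all its conditions are, and collapsing if one of its rules is. A
\emph{TRS} is a system without conditions and without extra variables.

\begin{definition}[Certificates]
A \emph{certificate} of a system $R$ is a finite list of pairs of terms
$s\to t$, called \emph{steps}, each of which is
\begin{itemize}
\item a \emph{root step}: $s=l\sigma$ and $t=r\sigma$ for a rule of $R$ whose
conditions, instantiated by $\sigma$, hold for the relation formed by the
earlier steps of the list; or
\item a \emph{context step}: $s=f(\dots,s',\dots)$ and $t=f(\dots,t',\dots)$
for an earlier step $s'\to t'$, the other arguments being unchanged.
\end{itemize}
We write $s\to_R t$ if $s\to t$ occurs in some certificate of $R$.
\end{definition}

This is the usual conditional rewrite relation. It is closed under
substitutions, it grows with the rules and the signature, and variables are
normal forms. A system is \emph{consistent} if distinct variables are not
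convertible. Confluent systems are consistent.

The \emph{disjoint union} $R_1\oplus R_2$ of systems over disjoint signatures
$\cF_1,\cF_2$ has the symbols and rules of both, so that its conditions are
evaluated in the union. Symbols are tacitly renamed apart when needed. A
property is \emph{modular} if $R_1\oplus R_2$ has it whenever $R_1$ and $R_2$
do. We write $\to_i$ for $\to_{R_i}$, and $\oi$ for $3-i$.

Terms of $\cT(\cF_1\cup\cF_2,V)$ are called \emph{mixed}. A mixed term has
\emph{colour} $i$ if its root is in $\cF_i$. Variables have no colour. For each
$i$, a mixed term $u$ can be written uniquely as $C(w_1,\dots,w_n)$, where
$C(z_1,\dots,z_n)$ is a term over $\cF_i$ in which $z_1,\dots,z_n$ occur once
each, in this order, and no $w_k$ has colour $i$. We call $C$ the
\emph{$i$-cap} of $u$ and the $w_k$ its \emph{$i$-aliens}, omitting $i$ when it
is the colour of $u$. The \emph{ranks} of a mixed term count colour changes:
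\[
\rk_i(x)=0,\qquad
\rk_i(f(t_1,\dots,t_n))=\max_k\rk_i(t_k)\ \text{ if }f\in\cF_i,\qquad
\rk_i(t)=1+\rk_\oi(t)\ \text{ if $t$ has colour }\oi,
\]
with $\max\emptyset=0$. Thus $\rk_i(t)\le 1+\rk_\oi(t)$ always, and
$\rk_i(t)=0$ iff $t\in\cT(\cF_i,V)$.

An oriented system is \emph{deterministic} if each rule satisfies
$\Var(u_k)\subseteq\Var(l,v_1,\dots,v_{k-1})$ for all $k$, and
$\Var(r)\subseteq\Var(l,v_1,\dots,v_n)$. TRSs are deterministic, and so is the
rule for $\mathit{fib}$ when its condition is oriented from left to right.

\begin{lemma}
\label{l:rank}
Let $R_1,R_2$ be deterministic and let $s\to t$ in $R_1\oplus R_2$. Then
\begin{enumerate}
\item[(i)] $\rk_1(t)\le\rk_1(s)$ and $\rk_2(t)\le\rk_2(s)$;
\item[(ii)] if $s\in\cT(\cF_1,V)$, then $s\to_1 t$.
\end{enumerate}
In particular, if $R_1\oplus R_2$ is confluent, so is $R_1$.
\end{lemma}

\begin{proof}
By induction along a certificate. Let $s$ have colour $i$. For (i) it suffices
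to prove $\rk_i(t)\le\rk_i(s)$, since then
$\rk_\oi(t)\le1+\rk_i(s)=\rk_\oi(s)$. Context steps are immediate. For a root
step, note that $\rk_i(w\sigma)=\max\{\rk_i(x\sigma):x\in\Var(w)\}$ when
$w\in\cT(\cF_i,V)$. Since $u_k\sigma\red v_k\sigma$ by earlier steps, an
induction on $k$ gives $\rk_i(x\sigma)\le\rk_i(s)$ for all
$x\in\Var(l,v_1,\dots,v_k)$. Hence $\rk_i(r\sigma)\le\rk_i(s)$.

If $s\in\cT(\cF_1,V)$, this bound shows that all terms $x\sigma$ belong to
$\cT(\cF_1,V)$. The reductions $u_k\sigma\red v_k\sigma$ then take place in
$R_1$ by the induction hypothesis, which gives (ii).
\end{proof}

\section{Equalization}
\label{s:equal}

Consider the TRS which orients the identities of a Mal'cev operation, and an
oriented system which looks for a common ancestor of two constants:
\begin{align*}
M&=\{\,h(x,y,y)\to x,\quad h(x,x,y)\to y\,\},\\
\FORK&=\{\,a\to d,\quad b\to d,\quad f(x)\to B,\quad
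f(x)\to A\Leftarrow x\red a,\ x\red b\,\}.
\end{align*}
The only overlap of $M$ is $h(x,x,x)$, whose critical pair is trivial. Yet the
two lefthand sides coincide once linearized, so that one term may be equalized
towards either of them:
\[
a\leftarrow h(a,d,d)\leftarrow h(a,d,b)\to h(d,d,b)\to b .
\]
This is a sub-rewriting peak in the sense of~\cite{LJO15}. It is joinable at
$d$, hence harmless for unconditional rewriting. But it gives $a$ and $b$ a
common ancestor, and an oriented condition can observe that.

\begin{theorem}
\label{t:fork}
Confluence is not modular for oriented systems, even for finite terminating
ones without extra variables.
\end{theorem}

\begin{proof}
$M$ is terminating and locally confluent. In $\FORK$, the only ancestor of $a$
is $a$ and the only ancestor of $b$ is $b$. The conditional rule therefore
never applies, and the other three rules form a terminating orthogonal TRS. In
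$\FORK\oplus M$, the term $f(h(a,d,b))$ rewrites to both normal forms $A$
and~$B$.
\end{proof}

The union has made a step that the equational theories of its components do not
justify. We shall show that nothing else can go wrong. To say this precisely,
we need a model of both theories.

\paragraph{Values.}
The following construction is a simple form of the amalgamated product of free
algebras~\cite{BS98}. Let $R_1,R_2$ be consistent. For $X$ countably infinite,
$X$ embeds in the algebra $\cT(\cF_i,X)/{\conv_i}$. The classes that contain no
variable form a countable set, whose cardinality does not depend on $X$. Choose
a set $N_i$ of that cardinality, with $V,N_1,N_2$ pairwise disjoint, and put
\[
D=V\cup N_1\cup N_2,\qquad X_i=V\cup N_\oi,\qquad \cT_i=\cT(\cF_i,X_i).
\]
Here $X_i$ is regarded as a set of variables, and the terms of $\cT_i$ are
called \emph{pure}. Since $D$ is the disjoint union of $X_i$ and $N_i$, there
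is a bijection from $\cT_i/{\conv_i}$ onto $D$ which is the identity on $X_i$.
Transporting the operations along these two bijections makes $D$ an algebra
over $\cF_1\cup\cF_2$.

The \emph{value} $\val{t}\in D$ of a pure or mixed term is obtained by
evaluating it in $D$, each variable denoting itself. By construction,
\begin{equation}
\label{e:free}
\val{s}=\val{t}\quad\text{iff}\quad s\conv_i t
\qquad\qquad(s,t\in\cT_i),
\end{equation}
and every $K\in D$ is the value of some term $\rep_i(K)\in\cT_i$, which we fix.
A step $s\to t$ of $R_1\oplus R_2$ is \emph{sound} if $\val{s}=\val{t}$.

Let $t=C(w_1,\dots,w_n)$ have colour $i$, and assume that its aliens have values
in $X_i$. Its \emph{abstraction} is the pure term
$\widehat t=C(\val{w_1},\dots,\val{w_n})$, which has the same value as $t$.

\begin{definition}[Clean terms]
A mixed term is \emph{clean} if it is a variable, or if it has some colour $i$,
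its value is in $N_i$, and its aliens are clean.
\end{definition}

A clean term has colour $i$ iff its value is in $N_i$. Hence every term whose
aliens are clean has an abstraction. The next lemma is a semantic form of the
cleaning argument of Jouannaud and Toyama~\cite{JT08}. Its proof does not
require that rewriting preserve ranks.

\begin{lemma}[Equalization]
\label{l:equal}
If $R_1$ and $R_2$ are confluent, then mixed terms with the same value are
joinable in $R_1\oplus R_2$.
\end{lemma}

\begin{proof}
The lemma follows from two claims.

\emph{(a) Finitely many clean terms with the same value $K$ have a clean common
reduct with value $K$.} We use induction on their maximal size. If $K\in V$,
they are all equal to $K$. Otherwise $K\in N_i$ and they all have colour $i$.
Let $Y\subseteq X_i$ be the set of values of their aliens. By~\eqref{e:free}
and confluence of $R_i$, their abstractions have a common reduct $u\in\cT_i$.
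Substituting an element of $V$ for the variables outside $Y$ does not change
the abstractions, so we may assume $\Var(u)\subseteq Y\cup V$.

For $y\in Y$, the aliens with value $y$ have a clean common reduct $y\theta$
with value $y$, by the induction hypothesis. Let $y\theta=y$ for
$y\in V\setminus Y$, and extend $\theta$ arbitrarily to $X_i$. Each of the given
terms $s$ now satisfies
\[
s\;\red\;\widehat s\,\theta\;\red\;u\theta ,
\]
by an equalization of its aliens followed by an instance of a pure reduction.
The value of $u\theta$ is $\val{u}=K\in N_i$, so $u$ is not a variable. For
$y\in\Var(u)$, the term $y\theta$ is clean with value in $X_i$, hence does not
have colour $i$. These terms are thus the aliens of $u\theta$, which is clean.

\emph{(b) Every mixed term $t$ has a clean reduct with the same value.} We use
induction on the size of $t$. Variables are clean. If $t$ has colour $i$,
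reduce its arguments to clean terms with the same values. The resulting term
$t'$ has clean aliens, so it is clean if $\val{t'}\in N_i$.

Otherwise $\val{t'}$ is some $x\in X_i$, and $\widehat{t'}\red_i x$
by~\eqref{e:free} and confluence. The variable $x$ occurs in $\widehat{t'}$,
since otherwise $\widehat{t'}$ would reduce to every variable, against
consistency. By (a), equalize the aliens of $t'$ with value $y$ to a clean term
$y\theta$ with value $y$. Then $t'\red\widehat{t'}\theta\red x\theta$, and
$x\theta$ is clean with value $\val{t}$.
\end{proof}

\begin{corollary}
\label{c:sound}
If $R_1$ and $R_2$ are confluent and all steps of $R_1\oplus R_2$ are sound,
then $R_1\oplus R_2$ is confluent.
\end{corollary}

\section{Logical systems}
\label{s:logical}

In $\FORK$, the conditions are satisfiable up to convertibility, although $A$
and $B$ are not convertible. We now exclude this situation. The terminology is
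borrowed from~\cite{YALM00}.

\begin{definition}
A system is \emph{logical} if, for every rule and every substitution $\sigma$
such that $u_k\sigma\conv v_k\sigma$ for all its conditions, we have
$l\sigma\conv r\sigma$.
\end{definition}

Semi-equational systems, and in particular TRSs, are logical by definition. A
\emph{constructor} is a symbol which is not the root of a lefthand side. The
$k$-th condition $u_k\red v_k$ of a rule is a \emph{matching condition} if
$v_k$ is built by constructors from variables and ground normal forms, and
$\Var(v_k)\cap\Var(u_1,\dots,u_k)=\emptyset$. The oriented condition of
$\mathit{fib}$ is of this form, as are all conditions of the right-stable
systems of~\cite{SMI95}. The next lemma is a variant of logicality results
in~\cite{YALM00}.

\begin{lemma}
\label{l:matching}
A confluent system is logical if all its oriented conditions are matching
conditions.
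\end{lemma}

\begin{proof}
Let $u_k\sigma\conv v_k\sigma$ for $1\le k\le n$. We construct substitutions
$\sigma=\sigma_0\red\sigma_1\red\cdots\red\sigma_n$ such that $\sigma_k$
satisfies the oriented conditions among the first $k$. If the $k$-th condition
is not oriented, let $\sigma_k=\sigma_{k-1}$.

Otherwise, $u_k\sigma_{k-1}$ and $v_k\sigma_{k-1}$ are convertible, hence have a
common reduct. By the shape of $v_k$, this reduct is obtained from $v_k$ by
replacing each occurrence of a variable $x$ by a reduct of $x\sigma_{k-1}$. By
confluence, the reducts attached to $x$ have a common reduct, which we take as
$x\sigma_k$. Outside $\Var(v_k)$, let $\sigma_k$ agree with $\sigma_{k-1}$. The
instances of $u_1,\dots,u_k$ are unchanged, and those of $v_1,\dots,v_k$ have
been reduced. So $\sigma_k$ is as required.

The other conditions hold for $\sigma_n$ by confluence. Therefore
$l\sigma\red l\sigma_n\to r\sigma_n$, and $r\sigma_n$ is a reduct of $r\sigma$.
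\end{proof}

\begin{lemma}
\label{l:logical}
Let $R_1,R_2$ be consistent and $R_i$ be logical. In a certificate of
$R_1\oplus R_2$, a step from a term of colour $i$ is sound if all earlier steps
are.
\end{lemma}

\begin{proof}
This is clear for a context step. For a root step $l\sigma\to r\sigma$, let
$x\tau=\rep_i(\val{x\sigma})$, so that $\val{w\tau}=\val{w\sigma}$ for all
$w\in\cT(\cF_i,V)$. Whatever the kind of the $k$-th condition, $u_k\sigma$ and
$v_k\sigma$ are connected by earlier steps, hence have the same value.
By~\eqref{e:free}, $u_k\tau\conv_i v_k\tau$ for all $k$. Thus
$l\tau\conv_i r\tau$, and $\val{l\sigma}=\val{r\sigma}$.
\end{proof}

\begin{theorem}
\label{t:logical}
The disjoint union of two confluent logical systems is confluent.
\end{theorem}

\begin{proof}
All steps are sound by Lemma~\ref{l:logical} and induction along certificates.
Apply Corollary~\ref{c:sound}.
\end{proof}

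Together with Lemma~\ref{l:matching}, this solves Middeldorp's problem for
confluence:

\begin{corollary}
\label{c:middeldorp}
With arbitrary extra variables, confluence is modular for semi-equational
systems, for join systems, and for oriented systems with matching conditions.
The two components may be of different kinds.
\end{corollary}

Middeldorp also proved that semi-equational systems have modular
\emph{uniqueness of normal forms} (UN: convertible normal forms are equal). The
restriction on variables can be removed there as well.

\begin{theorem}
The disjoint union of two logical systems with UN has UN.
\end{theorem}

\begin{proof}
Both systems are consistent, and all steps are sound by Lemma~\ref{l:logical}.
It therefore suffices to show that normal forms of the union are clean and
determined by their values. We prove this for normal forms of size at most $n$,
by induction on $n$. Variables are clean, and no other clean term has its value
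in $V$.

Let $t$ be a normal form of colour $i$. Its aliens are clean and determined by
their values, so $t$ is an instance of $\widehat t$. Hence $\widehat t$ is a
normal form of $R_i$. By UN it is not convertible to a variable, so
$\val{t}\in N_i$ and $t$ is clean. Two such terms with the same value have the
same colour. They have the same abstraction by~\eqref{e:free} and UN, and then
the same aliens by the induction hypothesis.
\end{proof}

\section{Oriented systems}
\label{s:oriented}

For an arbitrary oriented condition, it is not enough to know that its two
sides have the same value. We must turn a mixed reduction into a pure
\emph{reduction}. Our goal is to find out when this can be done.

\paragraph{Projections.}
Let $R_1,R_2$ be consistent. Fix a certificate $\cC$ of $R_1\oplus R_2$, and
let $W$ be the finite set of subterms of the terms occurring in it.

\begin{definition}[Projections]
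An \emph{$i$-projection} is a map $\pi$ from mixed terms to $\cT_i$ which
preserves values and commutes with the symbols of $\cF_i$. It \emph{follows} a
step $s\to t$ if $\pi(s)\red_i\pi(t)$. It is \emph{adequate} if it follows each
sound step of $\cC$ from a term of colour $\oi$, provided it follows all the
earlier steps.
\end{definition}

To define an $i$-projection, it suffices to choose an image with the right
value for each term that does not have colour $i$. By~\eqref{e:free}, a step
followed by a projection is sound.

\begin{lemma}[Projection lemma]
\label{l:proj}
Assume that, for each $i$, either $R_i$ is logical or there is an adequate
$i$-projection. Then all steps of $\cC$ are sound.
\end{lemma}

\begin{proof}
Choose an adequate $\pi_i$ for each $i$ such that $R_i$ is not logical. We show
by induction along $\cC$ that each step $s\to t$ is sound and is followed by
the chosen projections. Let $s$ have colour $i$.

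If $R_i$ is logical, the step is sound by Lemma~\ref{l:logical}. Otherwise we
show that $\pi_i$ follows it. This is clear for a context step. For a root step
$l\sigma\to r\sigma$, let $x\tau=\pi_i(x\sigma)$, so that
$\pi_i(w\sigma)=w\tau$ for all $w\in\cT(\cF_i,V)$. Since $\pi_i$ follows the
earlier steps, $\tau$ satisfies the conditions in $R_i$. Hence
$\pi_i(s)=l\tau\to_i r\tau=\pi_i(t)$.

In both cases the step is sound. So $\pi_\oi$, if it was chosen, follows it by
adequacy.
\end{proof}

\begin{lemma}
\label{l:noncoll}
If $\cC$ uses no collapsing rule of $R_\oi$, there is an adequate
$i$-projection.
\end{lemma}

\begin{proof}
Let $\pi(u)=\rep_i(\val{u})$ when $u$ does not have colour $i$. If $s\to t$ is a
sound step of $\cC$ and $s$ has colour $\oi$, then so does $t$, and
$\pi(s)=\pi(t)$.
\end{proof}

\begin{corollary}
Confluence is modular for non-collapsing systems, whatever their conditions and
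extra variables.
\end{corollary}

\paragraph{The Mal'cev test.}
With collapsing rules, an alien may reduce to several terms of colour $i$, and
its projection must be an ancestor of all their projections. The system $M$
provides such ancestors.

\begin{lemma}
\label{l:ancestor}
In $R\oplus M$, finitely many convertible terms always have a common ancestor.
\end{lemma}

\begin{proof}
Write $s\uparrow t$ if $s$ and $t$ have a common ancestor. This relation is
reflexive, symmetric, and contains $\to$. It is also transitive. Indeed, let $u$
be an ancestor of $s$ and $t$, and $u'$ an ancestor of $t$ and $t'$. Then
\[
h(u,t,u')\red h(u,t,t)\to u\red s
\qquad\text{and}\qquad
h(u,t,u')\red h(t,t,u')\to u'\red t' .
\]
Hence $\uparrow$ contains convertibility. A common ancestor of some of the terms
is convertible to the remaining ones, so we conclude by induction on their
number.
\end{proof}

\begin{lemma}
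\label{l:tower}
If $R_1,R_2$ are deterministic and $R_i$ has the form $R\oplus M$, there is an
adequate $i$-projection.
\end{lemma}

\begin{proof}
We define $\pi$ by induction on $\rk_i$. Assume it is defined on all terms of
rank less than $n$. For $K\in D$, the terms $\pi(w)$ with $w\in W$, $\val{w}=K$
and $\rk_i(w)<n$ are finitely many, and convertible by~\eqref{e:free}. Let
$\mu_n(K)\in\cT_i$ be a common ancestor given by Lemma~\ref{l:ancestor}, or
$\rep_i(K)$ if there are no such terms. Its value is $K$. Put
$\pi(u)=\mu_n(\val{u})$ for each $u$ of rank $n$ that does not have colour $i$.
The aliens of a term of colour $i$ and rank $n$ have rank at most $n$, so this
defines $\pi$ on all terms of rank $n$.

Let $s\to t$ be a sound step of $\cC$, where $s$ has colour $\oi$ and
$\rk_i(s)=n$. By Lemma~\ref{l:rank}, $\rk_i(t)\le n$. If $\rk_i(t)<n$, then
$\pi(s)\red_i\pi(t)$ by the choice of $\mu_n$. This is the case whenever $t$
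does not have colour $\oi$, since then
$\rk_i(t)\le\rk_\oi(t)\le\rk_\oi(s)=n-1$. In the remaining case, $t$ has colour
$\oi$ and rank $n$, and $\pi(s)=\pi(t)$.
\end{proof}

\begin{definition}
A deterministic system $R$ is \emph{robust} if $R\oplus M$ is confluent.
\end{definition}

Robust systems are confluent by Lemma~\ref{l:rank}. Confluent logical
deterministic systems, among them all confluent TRSs, are robust by
Theorem~\ref{t:logical}. $\FORK$ is not robust.

\begin{theorem}
\label{t:malcev}
Let $R,R_1,R_2$ be confluent deterministic systems.
\begin{enumerate}
\item[(i)] If $R_1$ and $R_2$ are robust, so is $R_1\oplus R_2$.
\item[(ii)] $R$ is robust iff $R\oplus S$ is confluent for every confluent TRS
$S$.
\item[(iii)] If $R_1\oplus R_2$ is not confluent, then one of the two systems
is not robust and the other one is collapsing.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M_1,M_2$ be disjoint copies of $M$.

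(i) The systems $Q_i=R_i\oplus M_i$ are confluent and deterministic. By
Lemmas~\ref{l:tower} and~\ref{l:proj}, all steps of $Q_1\oplus Q_2$ are sound,
so this union is confluent by Corollary~\ref{c:sound}. Its summand
$R_1\oplus R_2\oplus M_1$ is confluent by Lemma~\ref{l:rank}.

(ii) A confluent TRS $S$ is robust. If $R$ is robust too, then $R\oplus S$ is
robust by (i), hence confluent. For the converse, take $S=M$.

(iii) Assume that, for each $i$, $R_i$ is robust or $R_\oi$ is non-collapsing.
Let $Q_i=R_i\oplus M_i$ if $R_i$ is robust, and $Q_i=R_i$ otherwise. Both
systems are confluent, and we take values with respect to them. A certificate
of $R_1\oplus R_2$ is a certificate of $Q_1\oplus Q_2$. It has an adequate
$i$-projection for each $i$, by Lemma~\ref{l:tower} if $R_i$ is robust and by
Lemma~\ref{l:noncoll} otherwise. By Lemma~\ref{l:proj}, terms convertible in
$R_1\oplus R_2$ have the same value. They are joinable in $Q_1\oplus Q_2$ by
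Lemma~\ref{l:equal}, hence in $R_1\oplus R_2$ by Lemma~\ref{l:rank}(ii).
\end{proof}

Among deterministic systems, robustness is therefore the weakest modular
property that implies confluence and holds for all confluent TRSs. The system
$M$ plays the role that $\{g(x,y)\to x,\ g(x,y)\to y\}$ plays for termination
in the work of Gramlich and Ohlebusch~\cite{Gra94,Ohl94}. Statement (iii) and
the projection of Lemma~\ref{l:tower} are modelled on their analysis.

Determinism was used to keep ranks from increasing. It cannot be dropped.

\begin{example}
\label{e:rank}
Let $R=\{k(x)\to x,\ f(x)\to B,\ f(x)\to A\Leftarrow x\red k(x)\}$. All steps of
$R\oplus M$ decrease the size, so the conditional rule never applies there, and
$R$ is robust. Let $S=\{a\to z\Leftarrow z\red b\}$, whose only steps are
$a\to b$ and $a\to a$. It is confluent and its condition is a matching
condition, so $S\oplus M$ is confluent. In $R\oplus S$, however, $k(a)\red b$
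yields the rank-increasing step $a\to k(a)$. Then $f(a)$ rewrites to both $A$
and $B$.
\end{example}

\paragraph{Taylor terms.}
We now exchange the roles, and ask which TRSs can do harm. The answer is a
classical notion of universal algebra~\cite{Tay77}, which also marks the
boundary in the dichotomy theorem for constraint
satisfaction~\cite{Bul17,Zhu20}.

\begin{definition}[Taylor terms]
A term $t(x_1,\dots,x_n)$ of a TRS is \emph{idempotent} if
$t(x,\dots,x)\conv x$. It is a \emph{Taylor term} if it is idempotent and, for
each $j\le n$, there are tuples $\alpha^j,\beta^j\in\{x,y\}^n$ with
$\alpha^j_j=x$, $\beta^j_j=y$ and $t(\alpha^j)\conv t(\beta^j)$.
\end{definition}

In the absence of Taylor terms, one can select an argument in each idempotent
term in a coherent way. The proof is Taylor's composition
argument~\cite{Tay77}.

\begin{lemma}
\label{l:select}
Let $\Gamma$ be a finite set of idempotent terms of a consistent TRS without
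Taylor term. There are variables $\xi(s)\in\Var(s)$, for $s\in\Gamma$, such that
\[
s\gamma\conv s'\gamma'\quad\text{implies}\quad\xi(s)\gamma=\xi(s')\gamma'
\]
for all $s,s'\in\Gamma$ and all substitutions $\gamma,\gamma'$ of variables for
variables.
\end{lemma}

\begin{proof}
By consistency, idempotent terms are not ground. We first find an idempotent
term $t(x_1,\dots,x_n)$ and maps $\theta_s:\{x_1,\dots,x_n\}\to\Var(s)$ such
that $t\theta_s\conv s$ for all $s\in\Gamma$. Start with $t=x_1$. To include one
more term $s$, with variables $y_1,\dots,y_m$, replace $t$ by
\[
t\bigl(s(z_{11},\dots,z_{1m}),\dots,s(z_{n1},\dots,z_{nm})\bigr).
\]
By idempotence, this term becomes convertible to $t$ under
$z_{pq}\mapsto x_p$, and to $s$ under $z_{pq}\mapsto y_q$.

Since the final $t$ is not a Taylor term, there is a $j$ for which no tuples
$\alpha^j,\beta^j$ exist. Put $\xi(s)=x_j\theta_s$. If $s\gamma\conv s'\gamma'$,
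then $t\theta_s\gamma\conv t\theta_{s'}\gamma'$. If moreover
$\xi(s)\gamma\ne\xi(s')\gamma'$, substituting $x$ for $\xi(s)\gamma$ and $y$ for
all other variables produces such tuples, a contradiction.
\end{proof}

\begin{theorem}
\label{t:taylor}
For a confluent TRS $S$, the following are equivalent:
\begin{enumerate}
\item[(i)] $S$ has no Taylor term;
\item[(ii)] $R\oplus S$ is confluent for every confluent non-collapsing system
$R$;
\item[(iii)] $R\oplus S$ is confluent for every confluent non-collapsing
oriented system $R$ which is finite, terminating, left-linear and without extra
variables.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii).

\smallskip
\emph{(i) implies (ii).} Let $R_1=R$ and $R_2=S$. Since $S$ is logical, it
suffices by Lemma~\ref{l:proj} and Corollary~\ref{c:sound} to find an adequate
$1$-projection for each certificate $\cC$.

A term of colour $1$ has the value of a non-variable term of $\cT_1$. The latter
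is not convertible to a variable, since $R$ is confluent and non-collapsing.
Hence every term that does not have colour $2$ has its value in
$V\cup N_1=X_2$.

Let $W'=\{u\in W:\val{u}\in X_2\}$. For $u\in W'$, write
$u=C_u(w_1,\dots,w_n)$, where $C_u$ is the $2$-cap of $u$. By~\eqref{e:free},
\begin{equation}
\label{e:cap}
C_u(\val{w_1},\dots,\val{w_n})\conv_2\val{u}.
\end{equation}
All values displayed here are variables of $\cT_2$, so $C_u$ is idempotent.
Apply Lemma~\ref{l:select} to these caps together with the term $z_1$, and let
$\sel(u)=w_k$, where $\xi(C_u)=z_k$. By~\eqref{e:cap} and that lemma,
$\val{\sel(u)}=\val{u}$.

We define $\pi$ by induction on the size. If $u\in W'$ has colour $2$, let
$\pi(u)=\pi(\sel(u))$. For all other terms $u$ that do not have colour $1$, let
$\pi(u)=\rep_1(\val{u})$. This is a $1$-projection, and $\pi(u)=\pi(\sel(u))$
holds for all $u\in W'$.

Let $s\to t$ be a sound step of $\cC$ such that $s$ has colour $2$ and $\pi$
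follows the earlier steps. If $\val{s}\notin X_2$, then $t$ has colour $2$ as
well, and $\pi(s)=\pi(t)$. Otherwise $s,t\in W'$, and there are two cases.
\begin{itemize}
\item The step takes place inside an alien $w$ of $s$, by an earlier step
$w\to w'$. Since $R$ is non-collapsing, $w'$ has colour $1$, like $w$. Hence
$C_s=C_t$ and the same position is selected in both terms. Either
$\sel(s)=\sel(t)$, or $\sel(s)=w$ and $\sel(t)=w'$. In both cases
$\pi(s)\red_1\pi(t)$.
\item The step applies a rule of $S$ at a position of the cap. Replace the
$2$-aliens of $s$ and $t$ by variables, two aliens receiving the same variable
iff they are equal. This gives a step $C_s\gamma\to_2 C_t\gamma'$. By
Lemma~\ref{l:select}, $\sel(s)=\sel(t)$, hence $\pi(s)=\pi(t)$.
\end{itemize}
So $\pi$ is adequate.

\smallskip
\emph{(iii) implies (i).} Let $t(x_1,\dots,x_n)$ be a Taylor term, with tuples
$\alpha^j,\beta^j$. We construct a system $R$ contradicting (iii). It contains
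the ground rules
\[
c_k\to m_l,\qquad m_k\to b_l,\qquad b_k\to d\qquad(k,l\in\{0,1\}).
\]
Let $E=\{c_0,c_1,m_0,m_1\}$. Let $e^j,\bar e^j\in E^n$ be obtained from
$\alpha^j,\beta^j$ by $x\mapsto m_0$, $y\mapsto m_1$. Take a variable $x_e$ for
each $e\in E^n$ and a variable $y_j$ for each $j\le n$, and let $\vec z$ list
them all. The remaining rules of $R$ are $f(\vec z)\to B$ and
$f(\vec z)\to A\Leftarrow\Phi$, where $\Phi$ consists of the conditions
\begin{enumerate}
\item[(a)] $z\red b_0$ and $z\red b_1$, for each $z$ in $\vec z$;
\item[(b)] $x_e\red x_{e'}$, whenever $e$ reduces componentwise to $e'$ by the
ground rules;
\item[(c)] $x_{(g,\dots,g)}\red g$, for each $g\in E$;
\item[(d)] $x_{e^j}\red y_j$ and $x_{\bar e^j}\red y_j$, for each $j\le n$.
\end{enumerate}

\emph{$\Phi$ is satisfiable in $R\oplus S$.} By confluence of $S$, the terms
$t(\alpha^j)$ and $t(\beta^j)$ have a common reduct $s_j(x,y)$, and both
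$t(x,\dots,x)$ and $s_j(x,x)$ reduce to $x$. Take $x_e\mapsto t(e)$ and
$y_j\mapsto s_j(m_0,m_1)$. For (a), equalize all arguments to $b_k$ and then
collapse. The other conditions are immediate. Hence some term rewrites to both
normal forms $A$ and $B$.

\emph{$\Phi$ is not satisfiable in $R$.} Assume that $\sigma$ satisfies it. The
common ancestors of $b_0$ and $b_1$ in $R$ are the elements of $E$, so $\sigma$
maps $\vec z$ into $E$ by (a). By (b), the map $p:E^n\to E$ defined by
$p(e)=x_e\sigma$ preserves reachability. By (c), $p(c_k,\dots,c_k)=c_k$. Now
$p(m_k,\dots,m_k)$ is a reduct of both $c_0$ and $c_1$ and an ancestor of
$m_k$, so it equals $m_k$.

Call a tuple \emph{upper} if it is in $\{c_0,c_1\}^n$ and \emph{lower} if it is
in $\{m_0,m_1\}^n$. Every upper tuple reduces to every lower one. Therefore $p$
maps the upper tuples onto $\{c_0,c_1\}$ and the lower tuples onto
$\{m_0,m_1\}$. In particular, there are upper tuples $u,u'$ which differ in a
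single coordinate $j$ and satisfy $p(u)\ne p(u')$.

Suppose that two lower tuples $v,v'$ differ in a single coordinate $k\ne j$ and
satisfy $p(v)\neq p(v')$. Let $w$ be $u$ with its $j$-th coordinate replaced by
$v_j=v'_j$. Then $u$ and $u'$ reduce to $w$, which reduces to $v$ and $v'$. So
$p(w)$ is a reduct of $c_0$ and $c_1$ and an ancestor of $m_0$ and $m_1$. No
element of $E$ has this property. Hence, on lower tuples, $p$ depends on the
$j$-th coordinate only, that is, $p(v)=v_j$. By (d), $y_j\sigma\in E$ is then a
common reduct of $p(e^j)=m_0$ and $p(\bar e^j)=m_1$, which is impossible.

The conditional rule thus never applies in $R$, and the other rules form a
terminating and locally confluent TRS. So $R$ has all the properties listed in
(iii), while $R\oplus S$ is not confluent.
\end{proof}

The argument about $p$ is an instance of the known fact that crowns have only
trivial idempotent monotone operations~\cite{DR89}.

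The system $R$ just built depends only on $n$ and the tuples
$\alpha^j,\beta^j$. Ol\v{s}\'ak proved that every equational theory with a
Taylor term has an idempotent term $o$ satisfying
\[
o(x,y,y,y,x,x)=o(y,x,y,x,y,x)=o(y,y,x,x,x,y),
\]
and such a term is itself a Taylor term~\cite{Ols17}. One test system therefore
serves for all $S$.

\begin{corollary}
There is a finite, terminating and confluent oriented system $R_0$ such that,
for every confluent TRS $S$, the union $R_0\oplus S$ is confluent iff $S$ has no
Taylor term.
\end{corollary}

\begin{example}
The convergent TRS for groups has the Taylor term $x_1\cdot x_2^{-1}\cdot x_3$,
so adding it to $R_0$ destroys confluence. In contrast, a confluent left-linear
TRS has no Taylor term. Indeed, left-linear rules ignore the names of
variables, so $t(x,\dots,x)\red x$ implies $t\red x_j$ for some $j$, and then
$t(\alpha^j)\conv t(\beta^j)$ would give $x\conv y$. Such a TRS, combinatory
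logic for instance, can be added to any confluent non-collapsing conditional
system without losing confluence.
\end{example}

\section{Conclusion}
\label{s:conclusion}

The two cases missing from Middeldorp's theorem have opposite answers. Extra
variables are no obstacle by themselves, because equalization joins all terms
that the two equational theories identify, whatever happens to ranks. Oriented
conditions are an obstacle, because they observe common ancestors, which
non-left-linear collapsing rules can create.

A second contribution is the Mal'cev test. It replaces a quantification over
all confluent TRSs by a single confluence problem, and it gives the weakest
hypothesis under which confluence provers can soundly treat deterministic
oriented systems as modules beside arbitrary TRSs. A third is the link with
Taylor terms, which shows that the harm a TRS can do to non-collapsing systems
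depends only on its equational theory.

Some questions remain. We do not know whether Theorem~\ref{t:taylor} extends to
collapsing systems $R$, nor whether a test like that of
Theorem~\ref{t:malcev} exists beyond deterministic systems, where
Example~\ref{e:rank} shows that $M$ does not suffice. We have not addressed
Middeldorp's termination results in the presence of extra variables. The next
step towards applications is to allow shared constructors, for which the model
of Section~\ref{s:equal} must be amalgamated over a common subsignature.

\end{document}
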